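\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\switch}{\mathit{switch}}

\title{Hybrid Elections Resist Control on Average}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
In electoral control, the organizer of an election tries to change its outcome by adding, deleting, or partitioning candidates or voters. Hemaspaandra, Hemaspaandra, and Rothe built a polynomial-time election system for which every standard control problem is NP-hard, and they raised the issue of hardness on average.

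We construct one polynomial-time system for which all 22 standard control problems are NP-complete and, when the ballots are uniformly random, average-case NP-complete. This holds for every efficiently computable polynomial relation between the numbers of candidates and voters. The system is anonymous, neutral, monotone, and Pareto-efficient, and it agrees with Copeland or Schulze voting on almost all elections with many candidates. We also study how frequent hardness can be. For every anonymous and neutral polynomial-time system, two of the control problems are easy on all but an $m^{-2+o(1)}$ fraction of the instances with $m$ candidates. Our system attains this exponent unless NP is easy on average. Without neutrality, all 22 problems can inherit the average-case hardness of any NP language with only $o(1)$ loss.
\end{abstract}

\section{Introduction}

Elections turn the preferences of many people, or of many software agents, into one decision. That decision also depends on who may run, who may vote, and how the contest is divided into rounds. These matters are often in the hands of a chair who has preferences of his or her own. Bartholdi, Tovey, and Trick~\cite{btt} proposed to defend against such \emph{control} by choosing a system for which the chair's problem is NP-hard. With the destructive variants of~\cite{anyone} and the limited addition of candidates of~\cite{llull}, there are now 22 standard types of control.

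Hemaspaandra, Hemaspaandra, and Rothe~\cite{hybrid} proved that a system with a polynomial-time winner problem can resist all of them. (Their main theorem covers twenty types, and they remark on the other two.) Their system is a hybrid that picks one of several rules by looking at the candidates' names, so it is not neutral. Later work sought resistance in natural systems. Copeland voting resists all constructive types, and its hybrid with plurality resists all types~\cite{copeland,llull}. Fallback voting~\cite{fallback} and normalized range voting~\cite{menton} each resist twenty of the 22.

These results concern the worst case. The authors of~\cite{hybrid} single out average-case NP-hardness and frequency of hardness as important long-term goals, and note that nothing of the kind was known for control. The survey~\cite{survey} collects evidence that NP-hard election problems can be easy on typical inputs. One might therefore suspect that every reasonable system has some control problem that is easy on average.

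We show that this is false, unless all of NP is easy on average. The ballots in this paper are independent and uniformly random, the model known as \emph{impartial culture}. Our results are as follows.
\begin{enumerate}
\item One system makes all 22 control problems NP-complete, and also average-case NP-complete at every efficiently computable polynomial growth rate of candidates against voters (Theorem~\ref{t:main}). It is anonymous, neutral, monotone, and Pareto-efficient. It differs from Copeland voting, or from Schulze voting if one prefers, on at most an $m^{-1/7}$ fraction of the elections with $m$ candidates.
\item No anonymous and neutral polynomial-time system makes all types hard on most elections. For two types the hard instances form at most an $m^{-2+o(1)}$ fraction, and our system shows that the exponent is optimal (Theorem~\ref{t:tight}).
\item Neutrality is the obstacle. If it is dropped and the other axioms are kept, then under a standard assumption no efficient algorithm does noticeably better than a coin toss on any of the 22 problems (Theorem~\ref{t:all}).
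\end{enumerate}

The difficulty is that a random election has no room for gadgets, and the system sees only what the chair leaves of it. We use rare coincidences between pairs of ballots. Each coincidence has a sign. Majorities of signs survive small deletions, and they encode an instance of an NP problem. The parities of the numbers of coincidences are under the chair's control, and they encode a witness. A new hybridization scheme changes the voting rule when the witness is valid, without losing monotonicity or neutrality.

The closest earlier work is~\cite{hybrid}, from which we take the plan of switching between rules so as to inherit their properties. Average-case completeness and the use of a universal machine go back to Levin~\cite{levin}. Venkatesan and Levin~\cite{vl} introduced randomized reductions that embed an instance in a random graph. Livne~\cite{livne} showed that natural NP-complete problems are average-case complete under \emph{some} distribution, built for the purpose. Here the distribution is fixed in advance. For manipulation, Conitzer and Sandholm~\cite{tweaks} modify rules to obtain worst-case hardness, and Elkind and Lipmaa~\cite{el} do so with one-way functions. Xia and Zheng~\cite{xz} prove semi-random hardness of winner problems. Our proof of Theorem~\ref{t:tight} conditions on the utilities of one candidate, a method used to estimate the probability of a Condorcet winner; see~\cite{may,sauermann,pittel} for that problem. We know of no earlier average-case completeness result for control under impartial culture.

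Section~\ref{s:defs} gives the definitions and builds the system. Section~\ref{s:results} proves the three theorems. Three technical lemmas are proved in Appendix~\ref{a:defer}.

\section{Elections, Control, Average-Case Hardness, and Hybridization: Definitions and Discussion}\label{s:defs}

\subsection{Elections}

An \emph{election} $E=(C,V)$ consists of a finite set $C\subseteq\mathbb N$ of candidates and a list $V$ of ballots, each a linear order on $C$. Its \emph{size} is $(|C|,|V|)$. Ballots are restricted to the candidates present, and $E-T$ is $E$ without the candidates in $T$. The \emph{margin} $M(a,a')$ is the number of ballots ranking $a$ above $a'$ minus the number ranking $a'$ above $a$. If it is positive, $a$ \emph{beats} $a'$. A candidate is \emph{dominated} if $V$ is nonempty and some other candidate is above it on every ballot.

An \emph{election system} maps each election to a set of winners. We call it \emph{well-behaved} if it is computable in polynomial time and is
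\begin{itemize}
\item \emph{anonymous}: the order of the list $V$ does not matter;
\item \emph{voiced}: there is a winner whenever $C\ne\emptyset$;
\item \emph{monotone}: a winner still wins after being moved up on a ballot; and
\item \emph{Pareto-efficient}: no dominated candidate wins.
\end{itemize}
It is \emph{neutral} if it commutes with permutations of $C$, and \emph{candidate-anonymous} if it commutes with all one-to-one renamings, which is stronger. It is \emph{Smith-consistent} if, whenever each member of a nonempty set $A\subseteq C$ beats each nonmember, all winners lie in $A$. Copeland voting and Schulze voting~\cite{schulze} have all these properties.

\subsection{The Control Problems}

The chair is given an election and a distinguished candidate, and has one of eleven kinds of action.
\begin{itemize}
\item \emph{Adding candidates} (two kinds). A set $D$ of spoilers is initially absent. The chair adds any subset of $D$ or, in the limited kind, at most $k$ members.
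\item \emph{Deleting candidates.} The chair removes at most $k$ candidates other than the distinguished one.
\item \emph{Adding voters} and \emph{deleting voters.} The chair adds at most $k$ ballots from an initially absent list $W$, or removes at most $k$ ballots.
\item \emph{Partition of candidates.} The chair splits $C$ into $C_1,C_2$. The survivors of $(C_1,V)$ meet $C_2$ in a final round.
\item \emph{Run-off partition of candidates.} The survivors of $(C_1,V)$ and $(C_2,V)$ meet in a final round.
\item \emph{Partition of voters.} The chair splits $V$ into $V_1,V_2$. The survivors of $(C,V_1)$ and $(C,V_2)$ meet in a final round.
\end{itemize}
Final rounds use all of $V$. Each partition comes in two kinds: all winners of a subelection survive (TP), or only a unique winner does (TE).

The \emph{constructive} problem asks whether the chair can make the distinguished candidate the unique winner. The \emph{destructive} problem asks whether the chair can prevent this. That gives 22 types. Replacing ``the unique winner'' by ``a winner'' gives a second winner model, and all our results hold in both.

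\subsection{Resistance in the Worst Case and on Average}

A system is \emph{susceptible} to a type of control if in some instance the chair's goal fails initially but can be achieved. It is \emph{resistant} if, in addition, the control problem is NP-hard under polynomial-time many-one reductions.

Let $\IC(m,n)$ be the uniform distribution on elections with candidates $1,\dots,m$ and $n$ ballots. To obtain a random control instance, let $D$ be the set of candidates greater than $m/2$, let $W$ be the last $\lfloor n/2\rfloor$ ballots, and choose the distinguished candidate and the limit $k$ uniformly among their legal values. A \emph{growth function} is a function $\mu:\mathbb N\to\mathbb N$, computable in polynomial time in binary, such that $n^{1/d}\le\mu(n)\le n^d$ for some integer $d$ and all large $n$. We write $\IC_\mu$ for the family of instance distributions obtained from $\IC(\mu(n),n)$.

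A problem is \emph{easy on average} if a randomized algorithm, given an instance and $\delta>0$, runs in time polynomial in the instance size and $1/\delta$, never errs, and gives up with probability at most $\delta$ on a random instance.

\begin{definition}\label{d:complete}
A control problem in NP is \emph{average-case NP-complete under $\IC_\mu$} if for each $L\in\NP$ there is a randomized polynomial-time map with the following properties.
\begin{enumerate}
\item On $y\in\{0,1\}^s$ it fails with probability at most $1/2$. Otherwise it outputs an instance of size $(\mu(n),n)$, with $n$ depending only on $s$, whose answer is yes if and only if $y\in L$.
\item For uniform $y$, each instance is output with at most $\mathrm{poly}(s)$ times its probability under $\IC_\mu$.
\end{enumerate}
\end{definition}

If such a problem is easy on average, then so is every NP language under the uniform distribution. By the theorem of Impagliazzo and Levin~\cite{il} (see~\cite{bt}), every NP language under every polynomial-time samplable distribution is then in AvgBPP, the bounded-error version of this notion.

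\subsection{The Hybridization Scheme}

\begin{definition}
Let $\cE_0,\cE_1$ be election systems and let $\sigma$ map elections to $\{0,1\}$. In an election $E$ with at least two candidates, $a$ wins under $\switch_\sigma(\cE_0,\cE_1)$ if there is a two-element set $T$ of candidates such that $a\in T$ and $a\in\cE_{\sigma(E-T)}(E)$.
\end{definition}

Simply using the rule $\cE_{\sigma(E)}$ would not do, since raising a winner could change $\sigma(E)$. In our scheme a candidate's own position never affects the values of $\sigma$ that are consulted for that candidate.

\subsection{The Election System}\label{ss:system}

\paragraph{Sizes.} A \emph{target} is a triple $(m,n,d)$ of positive integers with $n^{1/d}\le m\le n^d$ and $t:=\lfloor n^{1/(100d)}\rfloor\ge d+2$. Its \emph{shadow} consists of the sizes $(m',n)$ with $m'\le m$ and the sizes $(m,n')$ with $n^{1/3}<n'\le n$. A \emph{schedule} is a set of targets with disjoint shadows, such that the target whose shadow contains $(m',n')$, if any, can be found in time polynomial in $m'+n'$. We use two schedules.

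The \emph{diagonal schedule} consists of all targets $(n,n,1)$.

For the \emph{universal schedule}, list all pairs $(N,d)$ of a Turing machine and a positive integer, and put $n_j=2^{3^j}$. If $j\equiv2^{i-1}\pmod{2^i}$, take the $i$th pair and run $N$ on $n_j$ for $n_j$ steps. If it outputs an $m$ for which $(m,n_j,d)$ is a target, include that target. Its shadow has voter numbers in $(n_{j-1},n_j]$, so the shadows are disjoint. For every growth function $\mu$ there is a $d$ such that $(\mu(n_j),n_j,d)$ is included for all large $j$ in an arithmetic progression. Each of these $n_j$ is a fixed power of the previous one.

\paragraph{Parameters.} For a target, put
\[
r=4d,\qquad h=r+4,\qquad \lambda=\bigl\lceil(3n\lceil\log_2m\rceil)^{1/2}\bigr\rceil,
\]
and let $b$ be the least positive integer with $\rho:=(b^2/m)^r\ge t^6/n^2$. Asymptotic statements refer to fixed $d$ and $n\to\infty$. From the definitions,
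\begin{equation}\label{e:par}
m,n\ge t^{100},\qquad b\ge t^{25},\qquad b^2/m=O(t^{-48}),\qquad \rho=\Theta(t^6/n^2).
\end{equation}
Also $\lambda\ge2.08\sqrt{n\ln m}$, and $\lambda\le2.09\sqrt{n\ln m}$ for large $n$. By Hoeffding's inequality, for a sum $X$ of at most $n$ independent $\pm1$ variables,
\begin{equation}\label{e:hoeff}
\Pr[X-\Ex X\ge\lambda]\le e^{-\lambda^2/(2n)}\le m^{-2.16}.
\end{equation}

\paragraph{The switch.} The \emph{height} of a candidate on a ballot is its position counted from the bottom. For $1\le i\le t$, the $i$th \emph{slot} of a ballot is the set of candidates with height in $(ib,(i+1)b]$. Two ballots form an \emph{$i$-link} if their $i$th slots share exactly $r$ candidates. The \emph{members} of the link are the two ballots and these $r$ candidates. Its \emph{sign} is the sign of the permutation relating the two ballots' orders of the $r$ candidates.

From an election $F$ we read two strings $x(F),w(F)\in\{0,1\}^t$. The bit $x_i(F)$ is 1 if the signs of the $i$-links have positive sum, and is 0 otherwise. The bit $w_i(F)$ is the parity of the number of $i$-links.

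Fix a self-delimiting code $\langle\cdot\rangle$ for machines and integers, with $|\langle s\rangle|\le2\log_2s+O(1)$. Call $w\in\{0,1\}^t$ a \emph{witness} for $x$ if $x$ begins with $\langle N\rangle\langle s\rangle y$, where $|y|=s$ and the deterministic machine $N$, given $y$ and $w$ on separate tapes, accepts within $t$ steps. Put $\sigma(F)=1$ if some margin in $F$ is at least $\lambda$ and some witness for $x(F)$ is within Hamming distance 2 of $w(F)$. Otherwise put $\sigma(F)=0$.

\paragraph{The constituents.} Fix a well-behaved, candidate-anonymous, Smith-consistent system $\cB$.

The rule $\cA$ gives $a$ the score $\max\{4\lambda,\max_{a'\ne a}M(a,a')\}$. It elects the undominated candidates of maximum score.

Two ballots are \emph{twins} if they have the same first candidate and their top $h+1$ candidates include at least $h$ common ones. A candidate is \emph{backed} if it is first on two twins. A candidate $a$ is \emph{blocked} if two ballots, neither ranking $a$ first, have the same list of top $h$ candidates once $a$ is removed. The rule $\cG$ elects all backed candidates and all winners under $\cB$ that are not blocked.

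\begin{definition}\label{d:system}
Given $\cB$ and a schedule, the system $\cE$ treats an election whose size is in the shadow of a target $(m,n,d)$ as follows.
\begin{enumerate}
\item If there are at least $m-3t$ candidates and at least $n-3t$ ballots, use $\switch_\sigma(\cB,\cA)$.
\item If there are fewer than $n-n^{1/3}$ ballots, use $\cG$.
\end{enumerate}
On all other elections, $\cE$ uses $\cB$.
\end{definition}

\section{Hybrid Elections on Random Ballots: Inheritance, Resistance, and Frequency of Hardness}\label{s:results}

\subsection{Inheritance}

\begin{lemma}\label{l:switch}
If $\cE_0,\cE_1$ are well-behaved and $\sigma$ is polynomial-time computable and ignores the order of the ballots, then $\switch_\sigma(\cE_0,\cE_1)$ is well-behaved. It is candidate-anonymous if $\cE_0,\cE_1$ are and $\sigma$ ignores names. Its winners lie in $\cE_0(E)\cup\cE_1(E)$, and they form the set $\cE_i(E)$ if $\sigma(E-T)=i$ for all two-element $T$.
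\end{lemma}

\begin{proof}
Take $a_0\in\cE_0(E)$, $a_1\in\cE_1(E)$, and a two-element set $T\supseteq\{a_0,a_1\}$. Then $a_{\sigma(E-T)}$ wins, so the system is voiced. If $a$ wins through $T$, then raising $a$ leaves $E-T$ unchanged, and $a$ still wins under the selected rule. So the system is monotone. The other claims are immediate.
\end{proof}

\begin{lemma}\label{l:axioms}
The system $\cE$ is well-behaved and candidate-anonymous. For all $m'\ge1$ and $n'$, it differs from $\cB$ with probability at most $(m')^{-1/7}$ under $\IC(m',n')$.
\end{lemma}

\begin{proof}
The rule used depends only on the size, so we may consider each rule separately. Polynomial time and the two symmetries are clear.

Under $\cA$, a candidate that dominates another has at least as high a score. So some candidate of maximum score is undominated. Raising $a$ keeps $a$ undominated, does not lower its score, and raises no other score. Thus $\cA$ is well-behaved, and Lemma~\ref{l:switch} applies.

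Under $\cG$, two ballots that block a candidate are twins, and they back another candidate. Hence $\cG$ is voiced, and it equals $\cB$ if there are no twins. A backed candidate is undominated. Raising $a$ cannot end its being backed and cannot make it blocked. So $\cG$ is well-behaved.

In case 1 of Definition~\ref{d:system}, $\cE$ equals $\cB$ unless some margin is at least $\lambda$. By \eqref{e:hoeff} this has probability at most $m^{-0.16}$. In case 2, as $h+1\le m^{1/4}$ and $n\le m^d$, twins exist with probability at most
\begin{equation}\label{e:twins}
n^2(h+1)\bigl((h+1)/m\bigr)^h\le 1/m. \qedhere
\end{equation}
\end{proof}

\subsection{Resistance}

Fix a large target, and consider elections $(C,V)$ with $C=\{1,\dots,m\}$ and $|V|=n$. The candidates
\[
c=1,\qquad p=2,\qquad z=3,\qquad q=\lfloor m/4\rfloor
\]
are \emph{special}, and the others are \emph{ordinary}. The spoilers $D$ and the list $W$ are as in Section~\ref{s:defs}.

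Each such election has one \emph{associated instance} of each control type. The distinguished candidate is $c$ for destructive control, $q$ for constructive control by deleting candidates, and $p$ otherwise. The limit is $3t$ for deletions, and $|D|$ or $|W|$ for additions. We first reduce the 22 types to two conditions.

\begin{definition}
The election is \emph{closed} if the following hold.
\begin{itemize}
\item[(C1)] $c$ is the unique winner of $(C',V)$ whenever $c\in C'\subseteq C$.
\item[(C2)] $c$ is the unique winner of $(C,V')$ whenever $V'$ omits only ballots of $W$ or omits at most $3t$ ballots. The same holds for at least one part $V'$ of every partition of $V$.
\item[(C3)] $q$ is not a winner after any deletion of at most $3t$ candidates.
\end{itemize}
It is \emph{open} if the following hold.
\begin{itemize}
\item[(O1)] For some $S\subseteq D$ with $1\le|S|\le2t$, $p$ is the unique winner of $(C-S,V)$ and $c$ is the unique winner of $(S\cup\{c\},V)$.
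\item[(O2)] $q$ is the unique winner after some deletion of at most $3t$ candidates.
\item[(O3)] For some sublist $U$ of $W$ with $1\le|U|\le2t$, all of whose ballots rank $p$ above $c$, $p$ is the unique winner of $(C,V-U)$.
\item[(O4)] $p$ is the unique winner of $(C',V)$ whenever $p\in C'\subseteq C-\{c\}$.
\end{itemize}
\end{definition}

\begin{lemma}\label{l:cases}
For a Pareto-efficient system, in both winner models, all instances associated with a closed election have answer no. All instances associated with an open election have answer yes.
\end{lemma}

\begin{proof}
Constructive control by deleting candidates is settled by (C3) and (O2). Consider any other type. In a closed election, (C1) and (C2) show that $c$ reaches the last round and is its unique winner, whatever the chair does.

In an open election, the actions in Table~\ref{tab} make $p$ the unique winner, which achieves both the constructive and the destructive goal. In the last row, $c$ is dominated in $(C,U)$ and so does not survive. Ties play no role, so TE and TP are both covered.
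\end{proof}

\begin{table}[t]
\centering
\begin{tabular}{|l|l|l|}
\hline
Control by & Action & $p$ wins by\\
\hline\hline
Adding or deleting candidates & add $D-S$, or delete $S$ & (O1)\\
Adding or deleting voters & add $W-U$, or delete $U$ & (O3)\\
Partition of candidates & $C_1=S\cup\{c\}$ & (O1)\\
Run-off partition of candidates & $C_1=C-S$, $C_2=S$ & (O1), (O4)\\
Partition of voters & $V_1=V-U$, $V_2=U$ & (O3), (O4)\\
\hline
\end{tabular}
\caption{The chair's actions in an open election.}\label{tab}
\end{table}

We next show how to store a string in an election. The $i$th \emph{wide slot} of a ballot consists of the candidates with height in $(ib,(i+1)b+4t]$. The $i$th \emph{core} consists of those with height in $(ib+4t,(i+1)b]$. A \emph{meeting} consists of an index $i$, two ballots, and a set of $r$ candidates contained in the $i$th wide slots of both. A link is \emph{usable} if its candidates lie in $D$ and one of its ballots lies in $W$ and ranks $p$ above $c$.

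\begin{definition}
An election is \emph{clean} if the following hold.
\begin{itemize}
\item[(L1)] In every meeting, the $r$ candidates are ordinary, lie in both cores, and are the whole intersection of the two wide slots. Thus meetings and links coincide.
\item[(L2)] There are at most $t^8$ meetings, and no two share a ballot or a candidate.
\item[(L3)] For each $i$, at least two $i$-links are usable, and the sum of the signs of the $i$-links exceeds $8t$ in absolute value.
\end{itemize}
\end{definition}

\begin{lemma}\label{l:stable}
Let $F$ arise from a clean election $E$ by deleting at most $4t$ candidates and at most $4t$ ballots. The links of $F$ are exactly the links of $E$ that have lost no member, with the same signs. Moreover $x(F)=x(E)$.
\end{lemma}

\begin{proof}
Heights drop by at most $4t$. So each slot in $F$ lies within the corresponding wide slot in $E$ and contains what remains of the core. Now (L1) gives the first claim. By (L2) at most $8t$ links are lost, so by (L3) no sum changes its sign.
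\end{proof}

To \emph{flip} a link in an election satisfying (L1) and (L2), exchange the link's two smallest-named candidates on the earlier of its two ballots. This reverses the sign of that link. It changes no other sign, and no slot, wide slot, or core as a set. It also preserves usability and the top $h+1$ positions. Flips commute and are involutions.

For clean $E$ and $x\in\{0,1\}^t$, obtain $E^x$ by flipping all $i$-links for each $i$ with $x_i(E)\ne x_i$. Then $E^x$ is clean, $x(E^x)=x$, and $w(E^x)=w(E)$. At most $t^8$ ballots change, so each margin changes by at most $2t^8$.

\begin{lemma}\label{l:plant}
Let $G$ be a nonempty set of clean elections, with probability $\Pr[G]$ under $\IC(m,n)$. Choose $E\in G$ and $x\in\{0,1\}^t$ uniformly and independently. Then every election occurs as $E^x$ with at most $1/\Pr[G]$ times its probability under $\IC(m,n)$.
\end{lemma}

\begin{proof}
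The result $E^x$ determines $x$, and it determines $E$ up to the choice of the flipped indices. So it comes from at most $2^t$ pairs $(E,x)$, each of probability $2^{-t}/|G|$.
\end{proof}

We now prescribe the margins. Put $\gamma_c=3$, $\gamma_p=2$, $\gamma_q=\gamma_z=-1$, and $\gamma_a=0$ for ordinary $a$. Put $\gamma_{pz}=-\gamma_{zp}=3$, $\gamma_{qz}=-\gamma_{zq}=5$, and $\gamma_{aa'}=0$ otherwise. Let $g(a,a')=\gamma_a-\gamma_{a'}+\gamma_{aa'}$. With $o$ standing for any ordinary candidate, the positive values of $g$ are
\begin{gather*}
g(p,z)=6,\quad g(q,z)=5,\quad g(c,q)=g(c,z)=4,\quad g(c,o)=g(p,q)=3,\\
g(p,o)=2,\quad g(c,p)=g(o,q)=g(o,z)=1.
\end{gather*}

\begin{definition}
A clean election is \emph{good} if the following hold.
\begin{itemize}
\item[(G1)] $|M(a,a')-4\lambda g(a,a')|\le1.2\lambda$ for all $a\ne a'$.
\item[(G2)] The first three ballots have the same list of top $h+1$ candidates, beginning with $c$. No other two ballots are twins.
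\end{itemize}
\end{definition}

Goodness can be tested in polynomial time.

\begin{lemma}\label{l:correct}
Let $E$ be good. Under $\cE$, the election $E^x$ is open if $x$ has a witness, and closed if it has none.
\end{lemma}

\begin{proof}
The election $E^x$ still satisfies (G2). Its margins are within $1.5\lambda$ of $4\lambda g$, even after at most $n^{1/3}$ ballots are deleted. In such subelections $c$ beats everyone, and $p$ beats everyone but $c$. The candidates $q$ and $z$ lose to all candidates outside $\{q,z\}$. Comparing scores shows that $\cA$ elects
\begin{itemize}
\item[(a)] only $p$, if $p$ and $z$ are present;
\item[(b)] only $q$, if $q$ and $z$ are present and $p$ is absent;
\item[(c)] only $p$, if $p$ and an ordinary candidate are present and $c$ and $z$ are absent.
\end{itemize}

Suppose $x$ has no witness. If a subelection $F$ falls under case 1 of Definition~\ref{d:system}, then $x(F-T)=x$ for all two-element $T$ by Lemma~\ref{l:stable}. So $\sigma(F-T)=0$, and $\cE$ agrees with $\cB$ on $F$. Smith-consistency now gives (C1) and (C3). It also shows that $c$ is the unique winner of $(C,V')$ when $|V'|\ge n-n^{1/3}$.

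Next let $n^{1/3}<|V'|<n-n^{1/3}$, and suppose $V'$ contains two of the first three ballots. Then $\cG$ is used. By (G2), only $c$ is backed and every other candidate is blocked, so again $c$ is the unique winner. Every list that omits only ballots of $W$, or omits at most $3t$ ballots, is of one of these two kinds. So is at least one part of every partition. This proves (C2).

Suppose $x$ has a witness $w$. For each $i$, choose one or two usable $i$-links so that the number of remaining $i$-links has parity $w_i$. Let $S$ contain one candidate from each chosen link. Let $U$ contain, from each chosen link, a ballot of $W$ that ranks $p$ above $c$. Let $F$ be any of
\[
(C-S,V),\qquad (C-S-\{p\},V),\qquad (C,V-U).
\]
By Lemma~\ref{l:stable} and (L2), $w(F)=w$. For each two-element $T$, we have $x(F-T)=x$, and $w(F-T)$ is within distance 2 of $w$. Also $F-T$ contains a special and an ordinary candidate, so it has a margin of at least $\lambda$. Hence $\sigma(F-T)=1$ for all $T$, and $\cE$ agrees with $\cA$ on $F$. The election $(S\cup\{c\},V)$ is decided by $\cB$. Now (a) and (b) give (O1), (O2), and (O3).

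Finally, let $p\in C'\subseteq C-\{c\}$. Then $\cB$ elects only $p$ in $(C',V)$. If case 1 applies, so does $\cA$, by (a) or (c). Lemma~\ref{l:switch} gives (O4).
\end{proof}

It remains to show that good elections are plentiful. A uniform ballot is obtained by giving each candidate $a$ an independent uniform \emph{utility} $u_a\in[0,1]$ and sorting. Call a distribution $Q$ \emph{near-uniform} if the voters are independent and each voter's utility vector has a density, with values in $[1/2,2]$, that depends only on the utilities of the special candidates. As an exception, the first three voters may instead be uniform conditioned on a fixed list of top $h+1$ candidates. The next two lemmas are proved in Appendix~\ref{a:defer}.

\begin{lemma}\label{l:clean}
Under a near-uniform distribution, the election is clean with probability $1-o(1)$.
\end{lemma}

\begin{lemma}\label{l:explicit}
For large targets, a good election can be constructed deterministically in time polynomial in $n$.
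\end{lemma}

Let $\Delta(Q)$ be the relative entropy of $Q$ with respect to uniform utilities. Relative entropy does not increase when we record only whether an event $G$ occurs. This gives the standard inequality
\begin{equation}\label{e:kl}
\ln\frac1{\Pr[G]}\le\frac{\Delta(Q)+\ln2}{Q(G)}.
\end{equation}

\begin{lemma}\label{l:plenty}
Under $\IC(m,n)$, the election is good with probability $n^{-O(1)}$.
\end{lemma}

\begin{proof}
Let $\psi_{aa'}=\sgn(u_a-u_{a'})-2(u_a-u_{a'})$, and put
\[
\varphi=\sum_a\gamma_a(2u_a-1)+3\psi_{pz}+5\psi_{qz},\qquad \theta=12\lambda/n.
\]
Then $\Ex\varphi=0$ and $|\varphi|\le15$. Define $Q$ by conditioning the first three ballots on one fixed top list of length $h+1$ beginning with $c$, and giving every other voter the density $1+\theta\varphi$. This distribution is near-uniform. Since $\ln(1+y)\le y$,
\[
\Delta(Q)\le3(h+1)\ln m+n\theta^2\,\Ex\varphi^2=O(\log n).
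\]

For uniform utilities, $\psi_{aa'}$ has mean zero given $u_a$ alone, and also given $u_{a'}$ alone. Furthermore
\[
\Ex[(2u_a-1)\sgn(u_a-u_{a'})]=\Ex[\psi_{aa'}\sgn(u_a-u_{a'})]=1/3.
\]
Hence $\Ex[\varphi\sgn(u_a-u_{a'})]=g(a,a')/3$, and $M(a,a')$ has mean $4\lambda g(a,a')+O(1)$ under $Q$. By \eqref{e:hoeff}, (G1) fails with probability $o(1)$. Condition (G2) fails with at most twice the probability in \eqref{e:twins}. With Lemma~\ref{l:clean}, the election is good with $Q$-probability $1-o(1)$. Now apply \eqref{e:kl}.
\end{proof}

\begin{theorem}\label{t:main}
Let $\cB$ be any well-behaved, candidate-anonymous, Smith-consistent system, and build $\cE$ with the universal schedule. Then $\cE$ is well-behaved and candidate-anonymous, and it agrees with $\cB$ on all but an $m^{-1/7}$ fraction of the elections of each size $(m,n)$. For each of the 22 control types, in both winner models,
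\begin{enumerate}
\item $\cE$ is resistant, and the control problem is NP-complete;
\item for every growth function $\mu$, the control problem is average-case NP-complete under $\IC_\mu$.
\end{enumerate}
With the diagonal schedule the same holds for $\mu(n)=n$, and the reductions can produce elections of size $(n,n)$ for every $n$ above a polynomial in their input length.
\end{theorem}

\begin{proof}
Lemma~\ref{l:axioms} gives the first assertions. The control problems are in NP because winners can be computed in polynomial time.

Let $L\in\NP$ have verifier $N$, and let $y\in\{0,1\}^s$. Choose a scheduled target $(\mu(n),n,d)$, with $n$ polynomial in $s$, so large that the lemmas apply and that $t$ exceeds both the running time of $N$ and the length of $\langle N\rangle\langle s\rangle y$. In the diagonal schedule, every sufficiently large $n$ will do. Extend $\langle N\rangle\langle s\rangle y$ to a string $x\in\{0,1\}^t$. Then $x$ has a witness if and only if $y\in L$. By Lemmas~\ref{l:cases} and~\ref{l:correct}, for any good $E$ the instances associated with $E^x$ have answer yes if and only if $y\in L$.

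For NP-hardness, extend with zeros and take $E$ from Lemma~\ref{l:explicit}.

For part 2, extend with random bits, and sample uniform elections until a good one appears. By Lemma~\ref{l:plenty}, polynomially many trials succeed with probability at least $1/2$, and the result is uniform on the set $G$ of good elections. For uniform $y$, each $x$ has probability $O(s^2)2^{-t}$. By Lemma~\ref{l:plant}, each election is output with at most $O(s^2)/\Pr[G]$ times its uniform probability. Our fixed choices of distinguished candidate and limit cost one more polynomial factor. So Definition~\ref{d:complete} is satisfied.

For susceptibility, take a good $E$. Let $x$ encode a machine that accepts if $w$ begins with $y$, where $y$ is the complement of the first five bits of $w(E)$. Then $E^x$ is open. Every witness is at distance at least 5 from $w(E^x)$, so $\sigma(E^x-T)=0$ for all two-element $T$. Thus $c$ is the unique winner of $E^x$. It is also the unique winner when $D$ is absent (by $\cB$) and when $W$ is absent (by $\cG$). Each goal therefore fails initially and can be achieved.
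\end{proof}

\subsection{Frequency of Hardness with Neutrality}

Average-case completeness guarantees hardness on an inverse polynomial fraction of the instances. We now show that this cannot be avoided, and we find the exponent for two types. The following estimate is proved in Appendix~\ref{a:defer}.

\begin{lemma}\label{l:local}
Let $n^{1/d}\le m\le n^d$. Let $X$ be a sum of $n$ independent 0/1 variables with mean $\nu$ and variance $(1/6+o(1))n$. Uniformly for integers $j$ with $|j-\nu|=O(\sqrt{n\log m})$,
\[
\Pr[X=j]=n^{-1/2}\exp\bigl(-3(j-\nu)^2/n\bigr)\,m^{o(1)}.
\]
\end{lemma}

\begin{theorem}\label{t:tight}
Consider destructive control by partition, or by run-off partition, of candidates in model TE. Let $\mu$ be a growth function and $m=\mu(n)$.
\begin{enumerate}
\item For every anonymous and neutral polynomial-time system, some polynomial-time algorithm never errs and gives up with probability at most $m^{-2+o(1)}$ under $\IC_\mu$.
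\item Let $\cE$ be built with the universal schedule. Suppose that some polynomial-time algorithm for $\cE$ never errs and, for some $\varepsilon>0$ and all large $n$, gives up with probability at most $m^{-2-\varepsilon}$ under $\IC_\mu$. Then every NP language is easy on average under the uniform distribution.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $c$ be the distinguished candidate, and let $u_1,\dots,u_n$ now denote the voters' utilities for $c$. Given these, the numbers $X_a$ of ballots ranking $c$ above $a$ are independent for different $a$. Each is a sum of independent 0/1 variables, with mean $\nu=\sum u_i$ and variance $\sum u_i(1-u_i)$.

\emph{Part 1.} The algorithm looks for an $a$ such that $c$ is not the unique winner of $(\{c,a\},V)$. If there is one, $C_1=\{c,a\}$ eliminates $c$ and the answer is yes. Otherwise it gives up.

Fix $0<\varepsilon<1$. By Hoeffding's inequality, the variance is within $n^{2/3}$ of $n/6$ except with probability $e^{-\Omega(n^{1/3})}$. Since $\Ex e^{\eta(u_i-1/2)}\le e^{\eta^2/24}$, we have $(\nu-n/2)^2\le(1-\varepsilon)(n\ln m)/3$ except with probability $2m^{-2+2\varepsilon}$. Condition on utilities that satisfy both bounds.

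By anonymity, the outcome of $(\{c,a\},V)$ depends only on $X_a$. By neutrality, $c$ cannot be the unique winner both when $X_a=j$ and when $X_a=n-j$. So $c$ fails to be the unique winner for at least half of the integers $j$ within $\sqrt n$ of $n/2$. By Lemma~\ref{l:local}, $X_a$ takes such a value with probability at least $m^{-1+\varepsilon-o(1)}$. Hence the algorithm gives up with conditional probability at most $\exp(-m^{\varepsilon-o(1)})$. Since $\varepsilon$ was arbitrary, part 1 follows.

\emph{Part 2.} We may assume $\varepsilon\le0.1$. For a large target, let $G'$ be the set of clean elections in which
\begin{itemize}
\item all margins are at most $2\lambda$;
\item $M(c,a)\ge n^{1/3}$ for all $a\ne c$; and
\item $M(c,e)\ge\lambda+n^{1/3}$ for some $e\notin D$.
\end{itemize}

Let $Q$ give voter $i$ the density $1+\theta(2u_i-1)$, where $\theta^2=(12+3\varepsilon)(\ln m)/n$. Then
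\[
\Delta(Q)=n\bigl(\theta^2/6+O(\theta^4)\bigr)=(2+\varepsilon/2)\ln m+o(1).
\]
We claim that $Q(G')=1-o(1)$. Cleanness follows from Lemma~\ref{l:clean}. Each margin has mean at most $n\theta/3<\lambda$, so the first condition follows from \eqref{e:hoeff}.

With probability $1-o(1)$, the utilities for $c$ give $\nu-n/2=(1+o(1))n\theta/6$ and variance $(1/6+o(1))n$. Condition on such utilities. Bernstein's inequality bounds the probability of $M(c,a)<n^{1/3}$ by
\[
\exp\bigl(-(1-o(1))n\theta^2/12\bigr)=m^{-1-\varepsilon/4+o(1)},
\]
which gives the second condition. For the third, note that $2\nu-n\ge1.15\sqrt{n\ln m}$. So the first $\lceil\sqrt n\rceil$ integers $j\ge(n+\lambda+n^{1/3})/2$ satisfy $|j-\nu|\le(0.47+o(1))\sqrt{n\ln m}$. By Lemma~\ref{l:local}, each of the $\lfloor m/2\rfloor-1$ choices of $e$ succeeds independently with probability at least $m^{-0.7}$. This proves the claim. By \eqref{e:kl},
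\[
\Pr[G']\ge m^{-2-\varepsilon/2-o(1)}.
\]

Let $E\in G'$. In $E^x$, the candidate $c$ still beats everyone, all margins are below $3\lambda$, and $M(c,e)\ge\lambda$. If $x$ has no witness, then (C1) holds as in Lemma~\ref{l:correct}, and control is impossible. If $x$ has a witness, choose $S$ as in that lemma and let $F=(C-S,V)$. In $F$ nobody is dominated and all $\cA$-scores equal $4\lambda$, so $\cA$ elects everyone. For a two-element set $T$ avoiding $c$ and $e$ we have $\sigma(F-T)=1$, so the members of $T$ win $F$. Thus $C_1=C-S$ eliminates $c$.

Now let $L\in\NP$, $y\in\{0,1\}^s$, and $\delta>0$. Run the reduction of Theorem~\ref{t:main} with $G'$ in place of $G$, at a target with $m^{\varepsilon/3}\ge s^2/\delta$ and $n$ polynomial in $s/\delta$. Use enough trials that sampling fails with probability at most $\delta/2$. Then permute the names at random, so that the distinguished candidate is uniform. For uniform $y$, each instance has at most $O(s^2)m^{2+\varepsilon/2+o(1)}$ times its probability under $\IC_\mu$. So the assumed algorithm gives up with probability $O(s^2)m^{-\varepsilon/2+o(1)}$, which is at most $\delta/2$ at a large target.
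\end{proof}

Summing part 1 over the candidates shows that, on all but an $m^{-1+o(1)}$ fraction of the elections, the chair can efficiently eliminate any candidate whatever.

\subsection{Frequency of Hardness without Neutrality}

The system of~\cite{hybrid} uses the candidates' names. If we allow ourselves the same freedom, hardness can extend to almost all elections.

\begin{theorem}\label{t:all}
For every $L\in\NP$ there are a well-behaved system, a function $s(n)=n^{\Omega(1)}$, and a randomized polynomial-time map from strings $y\in\{0,1\}^{s(n)}$ to elections of size $(n,n)$, such that the following hold for all large $n$.
\begin{enumerate}
\item For uniform $y$, the output is within total variation distance $o(1)$ of $\IC(n,n)$.
\item The map fails with probability $o(1)$. Otherwise, each of the 22 associated instances has answer yes if and only if $y\in L$.
\end{enumerate}
\end{theorem}

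\begin{proof}
Use the diagonal schedule. Let $L$ have a verifier running in time $s^\kappa$ for large $s$, with $\kappa\ge1$, and put $s(n)=\lfloor t^{1/\kappa}\rfloor$. Now call $w$ a witness for $x$ if the verifier accepts $w$ for the first $s(n)$ bits of $x$. Put $\sigma'(F)=1$ exactly if a witness for $x(F)$ lies within distance 2 of $w(F)$.

Let $\cB'$ elect the undominated candidate with the smallest name. Let $\cA'$ elect the first undominated candidate in the order $p$, $q$, and then the others by name. Raising a winner keeps it undominated and leaves every dominated candidate dominated, so both rules are well-behaved. Our system uses $\switch_{\sigma'}(\cB',\cA')$ in case 1 of Definition~\ref{d:system}, and $\cB'$ everywhere else. It is well-behaved by Lemma~\ref{l:switch}.

Let $G''$ be the set of clean elections in which all margins are below $n/2$ and, for any two candidates other than $c$, at least $n/10$ ballots outside $W$ rank $c$ above both. By Lemma~\ref{l:clean} and Hoeffding's inequality, $\Pr[G'']=1-o(1)$.

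Let $E\in G''$. In $E^x$ no candidate is dominated, even after $3t$ ballots are deleted. The candidate $c$ is undominated in every list containing $V-W$. It is also undominated in some part of every partition of $V$. Indeed, if $e$ dominated $c$ in one part and $e'$ in the other, no ballot would rank $c$ above both.

If $x$ has no witness, Lemma~\ref{l:stable} shows that all elections mentioned in (C1)--(C3) are decided by $\cB'$. Since $c=1$ and $q>3t+1$, the election $E^x$ is closed. If $x$ has a witness, choose $S$ and $U$ as in Lemma~\ref{l:correct}. The three elections displayed there are decided by $\cA'$, and $(S\cup\{c\},V)$ by $\cB'$. This gives (O1)--(O3). Both rules elect $p$ when $c$ is absent, which gives (O4).

The map extends $y$ by random bits to $x$ and draws a uniform election $E$. It outputs $E^x$ if $E\in G''$, and fails otherwise. Lemma~\ref{l:plant} gives part 1, and Lemma~\ref{l:cases} gives part 2.
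\end{proof}

Suppose no polynomial-size circuits decide $L$ correctly on more than a $1/2+o(1)$ fraction of the strings of each length. Such an $L$ exists if there are one-way permutations secure against such circuits~\cite{gl}. Then the same bound holds for each of the 22 associated control problems under $\IC(n,n)$. A constant answer is right at least half of the time, so $1/2$ is optimal.

\section{Conclusions}

One election system can resist every standard type of control on average, under uniformly random ballots, while satisfying the usual symmetry, monotonicity, and efficiency axioms. Anonymity and neutrality together limit how frequent the hardness can be, and for two types we found the exact exponent.

Like the hybrid of~\cite{hybrid}, our system is artificial. We do not show that Copeland voting, Schulze voting, or any other established rule is hard to control on average. Also, the universal schedule serves each growth function at a sparse sequence of sizes, which suffices for completeness, while the diagonal schedule serves every large size of one growth function. We leave open whether one anonymous and neutral system can be hard at all polynomially related sizes at once.

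\appendix
\section{Deferred Proofs from Section~\ref{s:results}}\label{a:defer}

\begin{proof}[Proof of Lemma~\ref{l:clean}]
On any ballot, $j=O(1)$ given candidates occupy $j$ given heights in the wide slots with probability $O(m^{-j})$. Ballots are independent. So a given pair of ballots meets at a given index with probability $O(m^r(b/m)^{2r})=O(\rho)$. The expected number of meetings is $O(tn^2\rho)=O(t^7)$. By Markov's inequality, there are at most $t^8$ with probability $1-o(1)$.

The same count bounds the expected number of meetings that violate (L1). It is $O(t^7b^2/m)$ for those with a further common candidate, $O(t^8/b)$ for those with a candidate outside a core, and $O(t^7/m)$ for those with a special candidate.

Now consider pairs of meetings. Conditioning on the common ballot shows that the expected number of pairs sharing exactly one ballot is $O(t^2n^3\rho^2)=O(t^{14}/n)$. For pairs sharing a candidate but no ballot it is $O(t^2n^4m(\rho/m)^2)=O(t^{14}/m)$. Under (L1), two meetings of the same two ballots have disjoint candidate sets, and the expected number of such pairs is $O(t^2n^2\rho^2)$. By \eqref{e:par} all these bounds are $o(1)$. So (L1) and (L2) hold with probability $1-o(1)$.

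Fix $i$. Consider the $\Theta(n^2)$ pairs consisting of a ballot in $W$ and a ballot that is neither in $W$ nor among the first three. Two uniform ballots form an $i$-link with probability
\[
\binom br\binom{m-b}{b-r}\Big/\binom mb=\Theta(\rho),
\]
since $b^2=o(m)$. By symmetry among the candidates, the link is then usable with probability $\Theta(1)$. Passing to $Q$ changes the probability by a factor of at most 4. So the number of usable $i$-links among these pairs has mean $\Theta(t^6)$. Disjoint pairs are independent, and overlapping pairs add $O(n^3\rho^2)=o(1)$ to the variance. By Chebyshev's inequality, there are $\Omega(t^6)$ usable $i$-links except with probability $O(t^{-6})$.

Under (L1) and (L2), a flip exchanges two ordinary candidates below the top $h+1$ positions of one ballot. It therefore preserves the $Q$-probability of the election. Hence, given (L1), (L2), and the set of links, the signs are independent and uniform. A sum of $\Omega(t^6)$ such signs lies in $[-8t,8t]$ with probability $O(t^{-2})$. A union bound over the $t$ indices gives (L3).
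\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:explicit}]
First treat the set $O$ of ordinary candidates as a single candidate. McGarvey's construction~\cite{mcgarvey} provides two ballots that together give one prescribed pair the margin 2 and all other pairs the margin 0. So an even number $O(\lambda)$ of ballots on $\{c,p,q,z,O\}$ realizes the margins $4\lambda g$. Add pairs of opposite ballots until there are $2\lceil n/2\rceil$.

To expand $O$ we use graphs of polynomials, as in the designs of Nisan and Wigderson~\cite{nw}. Take a prime $\ell\in[\sqrt m/8,\sqrt m/4]$, and identify two disjoint subsets of $O-D$ with copies of $\mathbb F_\ell^2$. There are $\ell^r\ge n$ polynomials of degree less than $r$ over $\mathbb F_\ell$, and the graphs of any two share at most $r-1$ points. For each such $f$, fix an order $\pi_f$ of $O$ that begins with the graph of $f$ in the first copy and ends with its graph in the second.

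Pair up the ballots. In each pair, replace $O$ by $\pi_f$ in one ballot and by the reverse of $\pi_f$ in the other, using a new $f$ for each pair. Discard one ballot if $n$ is odd. All margins are now within 1 of $4\lambda g$.

By \eqref{e:par}, $b>4$ and $(t+2)b<\ell$. So each ballot's wide slots lie within one graph, and there are no meetings. The top $h+1$ positions of two ballots share at most $4+(r-1)<h$ candidates, so there are no twins.

We finish by altering $O(t^2)$ ballots, each time using spoilers not used before. First move $c$ and the same $h$ spoilers, in the same order, to the top of the first three ballots. Then, for each $i$, create $8t+1$ links as follows. Take two unaltered ballots, exactly one of them in $W$. Move $(t+2)b$ spoilers to the bottom of each, so that the two sets share exactly $r$ spoilers and these lie in the $i$th core in the same order. On the ballot in $W$, exchange $p$ and $c$ if necessary to put $p$ above $c$.

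This uses $O(t^3b)=o(m)$ spoilers and changes each margin by $O(t^2)=o(\lambda)$. The new links are usable and positive, and they are the only meetings. The only twins are among the first three ballots. Hence the election is good.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:local}]
We use Platonov's local limit theorem (see~\cite{pitman}). If $Y$ is a sum of independent 0/1 variables with variance $v>0$, then for all integers $j$,
\[
\Bigl|\sqrt v\,\Pr[Y=j]-(2\pi)^{-1/2}e^{-(j-\Ex Y)^2/(2v)}\Bigr|\le K/\sqrt v,
\]
where $K$ is an absolute constant.

Let $v$ be the variance of $X$, and put $\Lambda(\eta)=\ln\Ex e^{\eta(X-\nu)}$. Then $\Lambda'''=O(n)$ everywhere. Take $\eta=(j-\nu)/v=O(\sqrt{(\log m)/n})$, so that $\Lambda(\eta)=\eta^2v/2+o(1)$. Reweighting the distribution of $X$ by $e^{\eta(X-\nu)-\Lambda(\eta)}$ gives a variable $Y$ that is again a sum of independent 0/1 variables. Its mean is $\nu+\Lambda'(\eta)=j+O(\log m)$ and its variance is $\Lambda''(\eta)=(1+o(1))v$. Thus $\Pr[Y=j]=\Theta(n^{-1/2})$, and
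\[
\Pr[X=j]=\Pr[Y=j]\,e^{\Lambda(\eta)-\eta(j-\nu)}=\Theta(n^{-1/2})\,e^{-(j-\nu)^2/(2v)}.
\]
Finally, $(j-\nu)^2/(2v)=3(j-\nu)^2/n+o(\log m)$.
\end{proof}

\end{document}
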